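\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,esint,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lp}[1]{\mathrm{L}_{#1}}
\newcommand{\hg}{\hat g}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Unscrambling Theorem}
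\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Unscrambling Theorem of Homogenisation]{The Unscrambling Theorem of Homogenisation:\\ Effective Tensors Determine Periodic Microstructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniqueness theorems for the inverse problem of periodic homogenisation. The data is the homogenised tensor of a two-phase composite as a function of the two anisotropic phase tensors. For conductivity in dimension at least three, and for elasticity and the plate equation in dimension at least two, the data determines the microstructure up to translation, dilation and point reflection. This holds for generic microstructures and for every inclusion, whatever its shape, that is smaller than a third of the period. If arbitrarily many coupled fields are admitted, neither hypothesis is needed: simple laminates are the only microstructures that are not determined. The period lattice is unknown, and interfaces are merely assumed to be null sets. As a consequence, the H-limits of the conductivity problem generically determine those of every other homogeneous differential operator on the same microstructure.
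\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

According to the proverb, one cannot unscramble an egg. Homogenisation looks like a case in point. It replaces a set of arbitrary complexity by a single matrix, and there seems to be no way back.

We show that there is one, provided that the same recipe may be tried with different ingredients. Leaving the hypotheses aside for a moment, our findings amount to the following meta-theorem.
\begin{mtheorem}
The homogenised tensor of a periodic two-phase composite, as a function of the tensors of its phases, determines the microstructure up to translation, dilation and point reflection.
\end{mtheorem}
We now make this precise. Let $d\geq2$, let $L\subseteq\R^d$ be a lattice of full rank with dual lattice $L^*$, and equip $\T\coloneqq\R^d/L$ with the normalised Lebesgue measure. We write $\fint$ for the mean and $e_k(x)\coloneqq \mathrm{e}^{2\pi\mathrm{i}k\cdot x}$. Inner products are linear in the second entry. A \textbf{geometry} is a set $D\subseteq\R^d$ that is periodic with respect to some lattice $L$, whose boundary is a null set, and whose indicator function $\chi$ has mean $\theta\in(0,1)$. We put
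\[
 g\coloneqq\chi-\theta=\sum_{k\in L^*}\hg(k)e_k,\qquad S\coloneqq\{k:\hg(k)\neq0\},
\]
and extend $\hg$ by zero to $\R^d$. Objects belonging to a second geometry $D'$, whose lattice may be different, carry a prime. We call $D$ and $D'$ \textbf{homothetic} if $\chi'(x)=\chi(tx+b)$ almost everywhere for some $t\in\R\setminus\{0\}$ and $b\in\R^d$. We call $D$ a \textbf{simple laminate} with normal $\xi$ if $S\subseteq\R\xi$.

Let $C$ be a homogeneous differential operator with constant real coefficients whose symbol $C(k)$ maps into $\R^N$. Let $\mathcal E_C\subseteq\Lp2(\T)^N$ be the closure of its range on smooth periodic fields. The main examples are $\grad$ (conductivity), $\curl$ (magnetostatics), $\sym\grad$ (elasticity), the Hessian $\He$ (plates), and the gradient $\Grad_m$ of maps with $m$ components (coupled fields). For $A,B\in\Sym_N^+$, the set of real symmetric positive definite matrices, put $a\coloneqq\chi A+(1-\chi)B$. For $z\in\R^N$ there is exactly one $E\in\mathcal E_C$ with $a(z+E)\perp\mathcal E_C$, and we set
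\[
 \Hom^C_D(A,B)z\coloneqq\fint a(z+E).
\]
For $C=\grad$, this is the H-limit of $(a(n\,\cdot))_n$ in the sense of Murat and Tartar, see \cite{Ta09,ZKO94}. We call the function $\Hom^C_D$ the \textbf{effective law} of $D$. Homothetic geometries have the same effective laws, because $\ran C(tk)=\ran C(k)$. We are after the converse.

One reason to ask for it is the Free Lunch Theorem of Buchinger, Porfido and Waurick \cite{BPW26}. It says that the H-limit for $C$ determines the H-limit for the complementary operator, so that, for instance, the $\grad$-problem settles the $\curl$-problem. How much else does it settle? No duality of this kind links conductivity and elasticity in three dimensions. If, however, the conductivity law determines the geometry, then it determines every other effective law as well.

We shall use either of the following conditions on $D$.
\begin{enumerate}[leftmargin=4em]
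\item[\textbf{(sm)}] $D=D_0+L$, where $D_0$ lies in a translate of $\delta Y$ for a fundamental parallelotope $Y$ of $L$ and some $\delta<1/3$.
\item[\textbf{(gen)}] For every $k\in L^*\setminus\{0\}$, the numbers $|\hg(k)|,|\hg(2k)|,|\hg(3k)|,\dots$ are nonzero and pairwise distinct.
\end{enumerate}
The first puts no restriction on the shape of the inclusion $D_0$. The second is generic. It holds for inclusions of any given shape at all but countably many sizes, and any geometry satisfies it once a small ball of generic radius has been added, see Example~\ref{ex:gen}.

\begin{theorem}\label{thm:single}
Let $C$ be $\grad$ with $d\geq3$, or $\curl$ with $d=3$, or one of $\sym\grad$ and $\He$ with $d\geq2$. Let $D$ be a geometry satisfying \textup{(sm)} or \textup{(gen)}, and let $D'$ be any geometry. The following are equivalent:
\begin{enumerate}
\item $\Hom^C_D=\Hom^C_{D'}$ on some nonempty open subset of $\Sym_N^+\times\Sym_N^+$;
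\item $D$ and $D'$ are homothetic.
\end{enumerate}
\end{theorem}

In particular, phases of arbitrarily small contrast and anisotropy suffice. For coupled fields we obtain a complete classification.

\begin{theorem}\label{thm:coupled}
Let $d\geq2$ and let $D$, $D'$ be any two geometries. The following are equivalent:
\begin{enumerate}
\item $\Hom^{\Grad_m}_D=\Hom^{\Grad_m}_{D'}$ for all $m\geq1$;
\item $D$ and $D'$ are homothetic, or they are simple laminates with the same normal and the same volume fraction.
\end{enumerate}
\end{theorem}

The free lunch alluded to above takes the following form.

\begin{corollary}\label{cor:lunch}
Let $C$ and $D$ be as in Theorem~\ref{thm:single}. Let $(D_n)_n$ be a sequence in an $\Lp1$-compact family of geometries with a common lattice. If $\Hom^C_{D_n}\to\Hom^C_D$ pointwise on a nonempty open set, then $\Hom^{\widetilde C}_{D_n}\to\Hom^{\widetilde C}_D$ pointwise everywhere, for every homogeneous operator $\widetilde C$ with constant real coefficients.
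\end{corollary}

Inverse homogenisation has mostly been studied for isotropic phases. Cherkaev \cite{Ch01} showed that the effective conductivity then determines a spectral measure, so that geometries are identified up to having the same measure. This is as far as isotropic phases can go. All periodic coated sphere assemblages of a given volume fraction are geometries in our sense, and they have the same effective conductivity for all isotropic phases, see \cite[Chapter~7]{Mi02}. A recent statistical approach to the inverse problem is given in \cite{VGBS26}. For anisotropic phases, the quadratic term of the small contrast expansion is described by Tartar's H-measure \cite{Ta90}, which records $\sum_{k\in\ell}|\hg(k)|^2$ for every line $\ell$ through the origin. Milton studied operator representations of the full planar conductivity law in \cite{Mi18}, and asked in \cite[Problem~5]{Mi21} whether hierarchical laminates can always imitate it. Bogdan \cite{Bo26} recently showed that they cannot. For Hamilton--Jacobi equations, the analogue of our question was raised in \cite{LTY16}, and rigidity for potentials with three Fourier modes was proved in \cite{TY17}. We know of no earlier theorem that recovers the geometry of a composite from its effective law.

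The difficulty is that an effective law sees the directions of frequencies and never their lengths. We overcome it by using the high frequencies of $\chi$ itself as a probe: for a large generic frequency $k$, the points $k+w$ with $w\in L^*$ of moderate size lie on different lines through the origin. Two further ingredients have precedents. Sending the anisotropy to imaginary infinity in order to isolate directions was used in \cite{Bo26}, for two directions in the quadratic and cubic terms. The recovery of a function from its triple correlation is classical, see \cite{AK62,JK03}, and \cite{EK24} for a version with reflections.

In Section~\ref{sec:moments} we extract certain moments of the geometry from its effective law. Section~\ref{sec:trace} contains a trace formula that expresses their high-frequency limits through Fourier coefficients. Theorem~\ref{thm:single} and Corollary~\ref{cor:lunch} are proved in Section~\ref{sec:single}, and Theorem~\ref{thm:coupled} in Section~\ref{sec:coupled}. We close with a conclusion.

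\section{The Effective Law and its Moments}\label{sec:moments}

A \textbf{line} is a one-dimensional subspace of $\R^d$, and $[\xi]\coloneqq\R\xi$. For a line $\ell$, let $P_\ell$ be the orthogonal projection of $\Lp2(\T)$ onto the closed span of the $e_k$ with $k\in\ell\cap L^*\setminus\{0\}$. Let $P_0$ be the projection onto the constants, so that $P_0+\sum_\ell P_\ell=1$ strongly. We identify bounded functions with multiplication operators and define the \textbf{moments}
\[
 M(\ell_1,\dots,\ell_n)\coloneqq\langle g,P_{\ell_n}gP_{\ell_{n-1}}\cdots gP_{\ell_1}g\rangle .
\]
In particular, $M(\ell)=\|P_\ell g\|_2^2$.

For $C\in\{\grad,\He,\Grad_m\}$ and $\sigma\in\Sym_N^+$, let $\Gamma_\sigma$ be the bounded Fourier multiplier with symbol
\[
 \Gamma_\sigma(k)\coloneqq C(k)\bigl(C(k)^\top\sigma C(k)\bigr)^{-1}C(k)^\top\quad(k\neq0),\qquad\Gamma_\sigma(0)\coloneqq0 .
\]
For real symmetric $K$ and $n\geq1$, define a matrix by $F_n(\sigma,K)z\coloneqq\fint gK(\Gamma_\sigma gK)^nz$. The following is the usual small contrast expansion, compare \cite[Chapter~14]{Mi02}.

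\begin{lemma}\label{lem:expand}
Two effective laws that agree on a nonempty open set agree everywhere. If in addition $C\in\{\grad,\He,\Grad_m\}$, then $\theta=\theta'$ and $F_n=F_n'$ for all $n$.
\end{lemma}
\begin{proof}
With the embedding $\iota$ of $\mathcal E_C$, we have $E=-\iota(\iota^*a\iota)^{-1}\iota^*az$. Hence the law is real analytic on the convex set $\Sym_N^+\times\Sym_N^+$.

Write $a=\sigma+gK$. The multiplier $\Gamma_\sigma$ annihilates $\mathcal E_C^\perp$, which contains the constants, and $\Gamma_\sigma\sigma E=E$. Thus $E=-\Gamma_\sigma gK(z+E)$, and for small $K$ the Neumann series gives
\[
 \Hom^C_D(\sigma+(1-\theta)K,\sigma-\theta K)=\sigma+\sum_{n\geq1}(-1)^nF_n(\sigma,K).
\]
In particular, $\Hom^C_D(B+K,B)=B+\theta K+O(|K|^2)$, so $\theta=\theta'$. Now compare the terms of degree $n+1$ in $K$.
\end{proof}

The next lemma reduces Theorem~\ref{thm:single} to the operators $\grad$ and $\He$.

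\begin{lemma}\label{lem:reduce}
Equality of the effective laws of $D$ and $D'$ for $\curl$ with $d=3$, or for $\sym\grad$ with $d\geq3$, implies their equality for $\grad$. Equality for $\sym\grad$ with $d=2$ implies equality for $\He$.
\end{lemma}
\begin{proof}
Two of the cases are periodic instances of the duality in \cite{BPW26}. Suppose that $\ran\widetilde C(k)=(\ran C(k))^\perp$ for $k\neq0$. Then $J\coloneqq a(z+E)$ differs from its mean by an element of $\mathcal E_{\widetilde C}$, while $a^{-1}J$ has mean $z$ and is orthogonal to $\mathcal E_{\widetilde C}$. Hence
\[
 \Hom^{\widetilde C}_D(A^{-1},B^{-1})=\Hom^C_D(A,B)^{-1}.
\]
This applies to $\grad$ and $\curl$. For $d=2$ it applies to $\sym\grad$ and the Hessian conjugated by a quarter turn.

Now let $d\geq3$. Choose a unit vector $\xi$ that is not parallel to any nonzero element of $L^*\cup L'^*$, and put $j\eta\coloneqq\sym(\xi\otimes\eta)$ for $\eta\in\R^d$. The map $j$ is injective. For $A\in\Sym_d^+$ and $s>0$, let $A_s$ be the elasticity tensor with quadratic form $j\eta+Z\mapsto\eta\cdot A\eta+s|Z|^2$, where $Z\perp\ran j$. With $a_s\coloneqq\chi A_s+(1-\chi)B_s$,
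\[
 j\eta\cdot\Hom_D^{\sym\grad}(A_s,B_s)j\eta=\min_{E\in\mathcal E_{\sym\grad}}\langle j\eta+E,a_s(j\eta+E)\rangle .
\]
As $s\to\infty$, the minimisers stay bounded and their components orthogonal to $\ran j$ tend to zero. By weak compactness and lower semicontinuity, the minimum converges to the minimum over those $E$ that take values in $\ran j$. If $k\in L^*\setminus\{0\}$ and $\sym(c\otimes k)\in\ran j$, compressing to $\xi^\perp$ shows that $c$ is a multiple of $\xi$. So these $E$ form the space $j\mathcal E_{\grad}$, and the limit is $\eta\cdot\Hom^{\grad}_D(A,B)\eta$. The same holds for $D'$.
\end{proof}

With enough coupled fields, every moment can be read off.

\begin{lemma}\label{lem:allmoments}
If $\Hom^{\Grad_m}_D=\Hom^{\Grad_m}_{D'}$ for all $m$, then $D$ and $D'$ have the same moments.
\end{lemma}
\begin{proof}
Let $\xi_0,\dots,\xi_{n+1}$ be unit vectors and $m=n+2$. Let $\sigma$ be block diagonal with the $d\times d$ blocks $\sigma_j=1+s(1-\xi_j\xi_j^\top)$. Let the only nonzero blocks of $K$ be $K_{j+1,j}=K_{j,j+1}^\top=\xi_{j+1}\xi_j^\top$. The block $(n+1,0)$ of $F_n(\sigma,K)$ is
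\[
 \fint gK_{n+1,n}\Gamma_{\sigma_n}gK_{n,n-1}\cdots\Gamma_{\sigma_1}gK_{1,0},
\]
because each of the $n+1$ factors $K$ has to raise the block index. As $s\to\infty$, we have $\Gamma_{\sigma_j}\to\xi_j\xi_j^\top P_{[\xi_j]}$ boundedly and strongly. The block therefore tends to $M([\xi_1],\dots,[\xi_n])\xi_{n+1}\xi_0^\top$.
\end{proof}

For a single equation we recover certain sums of moments that involve four lines. Consider the following sets of words in the letters $0,1,2,3$:
\begin{gather*}
 \mathcal W_0\coloneqq\{0\},\qquad \mathcal W_1\coloneqq\{01020,\,02010\},\qquad
 \mathcal W_2\coloneqq\bigl\{0i0j0l0:\{i,j,l\}=\{1,2,3\}\bigr\},\\
 \mathcal W_3\coloneqq\{030120,\,030210,\,012030,\,021030\}.
\end{gather*}
For $r\geq0$, let $\mathcal W_{4,r}$ consist of the words that begin and end with $0$, in which even and odd letters alternate, and in which $0,1,2,3$ occur $r+2$, $r+1$, $1$, $1$ times, respectively.

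\begin{lemma}\label{lem:four}
Let $C\in\{\grad,\He\}$ and $\Hom^C_D=\Hom^C_{D'}$. Let $\ell_i=[\xi_i]$, $i\in\{0,1,2,3\}$, be lines such that any three of the vectors $b_i\coloneqq C(\xi_i)\in\R^N$ are linearly independent. Then, for each of the above sets $\mathcal W$,
\[
 \sum_{i_1\dots i_n\in\mathcal W}M(\ell_{i_1},\dots,\ell_{i_n})=\sum_{i_1\dots i_n\in\mathcal W}M'(\ell_{i_1},\dots,\ell_{i_n}).
\]
\end{lemma}
\begin{proof}
Here $C(\xi)$ is the vector $\xi$ or $\xi\otimes\xi$. We first remove all other lines. Let $x\in\R^N$ be parallel to none of the $b_i$. Each of the three splittings of $\{b_0,\dots,b_3\}$ into pairs gives two planes, and planes from different splittings meet in one of the lines $\R b_i$. So there is a splitting for which $x$ lies in neither plane. A product of two linear forms is then a quadratic form that vanishes at all $b_i$ but not at $x$. A real vector space of finite dimension is not a countable union of proper subspaces. Hence there is a real symmetric $q$ with $b_i\cdot qb_i=0$ for all $i$ and $C(k)\cdot qC(k)\neq0$ for all $k\in L^*\cup L'^*$ outside the four lines.

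The map $\sigma\mapsto\Gamma_\sigma$ extends holomorphically, in operator norm, to the complex symmetric matrices with positive definite real part. Thus $F_n=F_n'$ holds there. For $\sigma\in\Sym_N^+$ and $s\to\infty$,
\[
 \Gamma_{\sigma+\mathrm isq}\to\sum_{i=0}^3\frac{b_ib_i^\top}{b_i\cdot\sigma b_i}P_{\ell_i}
\]
boundedly and strongly, so we may pass to the limit in $F_n=F_n'$. The four numbers $b_i\cdot\sigma b_i$ range over an open subset of $\R^4$, since for each $i$ some product of two linear forms vanishes at the other three vectors but not at $b_i$. We may therefore separate words according to how often each letter occurs. After cancelling the two outer factors $K$, first for invertible $K$ and then by continuity for all $K$, we obtain
\begin{equation}\label{eq:words}
 \sum_{i_1\dots i_n}(M-M')(\ell_{i_1},\dots,\ell_{i_n})\,(\eta\cdot b_{i_1})(\eta\cdot b_{i_n})\prod_{j=1}^{n-1}\kappa_{i_ji_{j+1}}=0,\qquad\kappa_{ij}\coloneqq b_i\cdot Kb_j .
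\end{equation}
Here $\eta\in\R^N$ and the symmetric matrix $K$ are arbitrary, and the sum runs over all words with prescribed multiplicities of the letters. This settles $\mathcal W_0$.

Next take $\eta=b_0$ and $K=b_0\beta^\top+\beta b_0^\top$, where $\beta$ is orthogonal to $b_0$ but to none of $b_1,b_2,b_3$. Then $\kappa_{00}=0$ and $\kappa_{0i}\neq0$ for $i\neq0$. For the multiplicities $(3,1,1,0)$ and $(4,1,1,1)$, the words without adjacent zeros form $\mathcal W_1$ and $\mathcal W_2$. Within each set they have the same nonzero coefficient.

For $\mathcal W_3$, use the multiplicities $(3,1,1,1)$ and add $s\omega\omega^\top$ to this $K$, where $\omega$ is orthogonal to $b_0$ and $b_3$ but to neither $b_1$ nor $b_2$. Only $\kappa_{11}$, $\kappa_{12}=\kappa_{21}$ and $\kappa_{22}$ change. The part of \eqref{eq:words} that is linear in $s$ comes from the words without adjacent zeros in which $1$ and $2$ are adjacent. These form $\mathcal W_3$, again with a common nonzero coefficient.

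Finally, take $K=\alpha\beta^\top+\beta\alpha^\top$, where $\alpha\cdot b_i=0$ exactly for odd $i$ and $\beta\cdot b_i=0$ exactly for even $i$. Choose $\eta$ with $\eta\cdot b_2=0\neq\eta\cdot b_0$. Only words with alternating parities contribute. For the multiplicities $(r+2,r+1,1,1)$, both ends of such a word are even, and the choice of $\eta$ forces them to be $0$. These words form $\mathcal W_{4,r}$. Their coefficient is nonzero and depends only on the multiplicities, since $\kappa_{ij}=(\alpha\cdot b_i)(\beta\cdot b_j)$ for even $i$ and odd $j$.
\end{proof}

\section{A Trace Formula at High Frequencies}\label{sec:trace}

We say that a sequence of lines \textbf{escapes} if no line occurs in it infinitely often. In that case, each bounded subset of $L^*\setminus\{0\}$ meets only finitely many terms of the sequence.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $\ell\neq\tilde\ell$ and $h\in\Lp\infty(\T)$, then $\|P_{\tilde\ell}hP_\ell\|\leq\|h\|_2$.
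\item If $(\ell_\nu)_\nu$ escapes and $f_\nu\in\ran P_{\ell_\nu}$ are unit vectors, then $\fint h|f_\nu|^2\to\fint h$ for every Riemann integrable $h$.
\item If $w,k_\nu\in L^*$ and $([k_\nu+w])_\nu$ escapes, then $\|P_{[k_\nu+w]}ge_{k_\nu}-\hg(w)e_{k_\nu+w}\|_2\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The matrix entries are $\hat h(\tilde k-k)$, and $(k,\tilde k)\mapsto\tilde k-k$ is injective on $\ell\times\tilde\ell$. So $\|h\|_2$ bounds even the Hilbert--Schmidt norm.

(ii) The Fourier coefficients of $|f_\nu|^2$ are supported in $\ell_\nu$. Hence the probability measures $|f_\nu|^2\,\mathrm dx$ converge weakly to $\mathrm dx$, and the portmanteau theorem applies.

(iii) The squared norm is at most $\sum|\hg(w+y)|^2$, summed over the nonzero $y\in[k_\nu+w]\cap L^*$. This is bounded by a tail of a convergent series.
\end{proof}

Note that $g$ is Riemann integrable because $\partial D$ is a null set.

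A \textbf{loop} is a tuple $\gamma=(w_0,\dots,w_n)$ in $\R^d$ with $n\geq2$, $w_0=w_n=0$ and $w_j\neq w_{j-1}$ for all $j$. We put $\lambda\gamma\coloneqq(\lambda w_0,\dots,\lambda w_n)$ and
\[
 \hg(\gamma)\coloneqq\prod_{j=1}^n\hg(w_j-w_{j-1}),\qquad\Sigma(\gamma)\coloneqq\sum_{\lambda\in\R\setminus\{0\}}\hg(\lambda\gamma).
\]
Only countably many terms are nonzero, and the sum converges absolutely by the Cauchy--Schwarz inequality. Replacing $\gamma$ by $-\gamma$, or by the reversed loop, conjugates $\hg(\gamma)$. In particular, $\Sigma(\gamma)$ is real and invariant under reversal.

The next theorem is our main tool. Nothing is known about how $P_{[\xi_\nu]}g$ is distributed over the frequencies on its line. Summing over $\lambda$ removes this unknown from the limit.

\begin{theorem}\label{thm:trace}
Let $\gamma=(w_0,\dots,w_n)$ be a loop with two linearly independent vertices. For every unit vector $\xi$ outside a countable set, and every sufficiently small $\varepsilon>0$, the following holds. If $\xi_\nu\to\xi$ are unit vectors with $M([\xi_\nu])\neq0$, then
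\[
 \frac1{M([\xi_\nu])}\sum_{0<|\lambda|\leq\varepsilon}M([\xi_\nu+\lambda w_0],\dots,[\xi_\nu+\lambda w_n])\to\Sigma(\gamma),
\]
and the sums converge absolutely for large $\nu$.
\end{theorem}
\begin{proof}
We require that $\xi$ be parallel neither to a step $w_j-w_{j-1}$ nor to a nonzero element of $L^*$, and that for all $y_1,\dots,y_n\in L^*$ and $\mu\in\R$,
\begin{equation}\label{eq:generic}
 y_j-\mu w_j\in[\xi]\text{ for all }j\quad\Longrightarrow\quad y_j=\mu w_j\text{ for all }j.
\end{equation}
This excludes only countably many $\xi$. Indeed, if $w_i\wedge w_j\neq0$, the premise of \eqref{eq:generic} gives the quadratic equation $(y_i-\mu w_i)\wedge(y_j-\mu w_j)=0$. So each tuple $(y_j)_j$ admits at most two values of $\mu$, and each of these excludes at most one line. For small $\varepsilon$, large $\nu$ and $0<|\lambda|\leq\varepsilon$, consecutive lines $[\xi_\nu+\lambda w_j]$ are distinct. The lines $[\xi_\nu]$ escape, since they meet $L^*\setminus\{0\}$ and their limit does not.

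Let $f_\nu\coloneqq P_{[\xi_\nu]}g/\|P_{[\xi_\nu]}g\|_2$. For Riemann integrable $h_1,\dots,h_n$ define
\begin{align*}
 T_\nu(h_1,\dots,h_n)&\coloneqq\sum_{0<|\lambda|\leq\varepsilon}\langle f_\nu,h_nP_{[\xi_\nu+\lambda w_{n-1}]}h_{n-1}\cdots P_{[\xi_\nu+\lambda w_1]}h_1f_\nu\rangle,\\
 T(h_1,\dots,h_n)&\coloneqq\sum_{\mu\neq0}\prod_{j=1}^n\hat h_j(\mu(w_j-w_{j-1})).
\end{align*}
We have to show that $T_\nu(g,\dots,g)\to T(g,\dots,g)$. By Lemma~\ref{lem:basic}(i), the term with index $\lambda$ in $T_\nu$ has modulus at most
\[
 \|P_{[\xi_\nu+\lambda w_{n-1}]}\overline{h_n}f_\nu\|_2\,\|P_{[\xi_\nu+\lambda w_1]}h_1f_\nu\|_2\prod_{1<j<n}\|h_j\|_2 .
\]
Both lines depend injectively on $\lambda$. The inequalities of Cauchy--Schwarz and Bessel give absolute convergence and, together with Lemma~\ref{lem:basic}(ii),
\[
 \limsup_\nu|T_\nu(h_1,\dots,h_n)|\leq\limsup_\nu\|h_nf_\nu\|_2\|h_1f_\nu\|_2\prod_{1<j<n}\|h_j\|_2=\prod_{j=1}^n\|h_j\|_2 .
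\]
The multilinear form $T$ obeys the same bound. Approximating $g$ in $\Lp2$ by trigonometric polynomials, it thus suffices to prove $T_\nu\to T$ for $h_j=e_{y_j-y_{j-1}}$, where $y_0=0$ and $y_j\in L^*$.

For these functions, $T=1$ if there is $\mu\neq0$ with $y_j=\mu w_j$ for all $j$, and $T=0$ otherwise. A frequency $p\xi_\nu$ of $f_\nu$ and a parameter $\lambda$ contribute to $T_\nu$ only if $p\xi_\nu+y_j\in[\xi_\nu+\lambda w_j]$ for all $j$, that is,
\begin{equation}\label{eq:resonance}
 \xi_\nu\wedge(p\lambda w_j-y_j)+\lambda\,y_j\wedge w_j=0\qquad(1\leq j\leq n).
\end{equation}
Also, $|p|\to\infty$ uniformly over the frequencies of $f_\nu$. If $y_j=\mu w_j$ for all $j$, then \eqref{eq:resonance} is equivalent to $p\lambda=\mu$. For $\mu\neq0$ and large $\nu$, each frequency then contributes for exactly one $\lambda$, and $T_\nu=\|f_\nu\|_2^2=1$.

Conversely, suppose that \eqref{eq:resonance} has a solution $(p,\lambda)$ for infinitely many $\nu$. The equation for $j=1$ shows that $p\lambda$ is bounded, so $\lambda\to0$. Along a subsequence $p\lambda\to\mu$, and in the limit $\xi\wedge(\mu w_j-y_j)=0$ for all $j$. By \eqref{eq:generic}, $y_j=\mu w_j$ for all $j$, and hence $\mu=p\lambda\neq0$. Thus $T=0$ implies $T_\nu=0$ for large $\nu$.
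\end{proof}

\section{Uniqueness for a Single Equation}\label{sec:single}

We first justify the claims about (gen) made in the introduction.

\begin{example}\label{ex:gen}
(a) Let $D_0$ be bounded and of positive measure, with null boundary, and let $\varphi$ be the Fourier transform of its indicator function. As long as the translates of $rD_0$ are disjoint, the geometry $rD_0+L$ has $\hg(k)=r^d\varphi(rk)/|Y|$ for $k\in L^*\setminus\{0\}$. The function $r\mapsto|\varphi(rk)|^2$ is real analytic, positive at $0$, and tends to $0$ at infinity. So it is not invariant under any nontrivial dilation of $r$. Each of the countably many equalities forbidden by (gen) therefore holds for at most countably many $r$.

(b) Add to any geometry the periodic copies of a small ball of radius $r$, centred at a fixed interior point of its complement. For $k\in L^*\setminus\{0\}$, the new Fourier coefficient extends to a real analytic function $c_k$ of $r\in(0,\infty)$. By the asymptotics of Bessel functions, $\limsup_{r\to\infty}r^{-(d-1)/2}|c_k(r)|$ is a fixed positive multiple of $|k|^{-(d+1)/2}$. As in (a), (gen) holds for all but countably many small $r$.
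\end{example}

To apply the trace formula, we need frequencies of $\chi$ near generic directions. Under (sm), this is an instance of the microlocal Holmgren theorem, see \cite[Section~8.5]{Ho90}. We include the standard Gaussian argument.

\begin{lemma}\label{lem:dense}
If $D$ satisfies \textup{(sm)} or \textup{(gen)}, then $\{k/|k|:k\in S\}$ is dense in the unit sphere.
\end{lemma}
\begin{proof}
This is clear under (gen). Assume (sm), and suppose that the unit vector $z$ is not in the closure. Let $Q$ be the orthogonal projection onto $z^\perp$. As $S=-S$, we have $|Qk|\geq c|k|$ on $S$ for some $c>0$. For $0<\varepsilon\leq1$, let
\[
 \chi_\varepsilon\coloneqq\theta+\sum_k\hg(k)\mathrm e^{-\varepsilon|Qk|^2}e_k .
\]
This is the convolution of $\chi$ with a Gaussian probability measure on $z^\perp$, and $\chi_\varepsilon\to\chi$ in $\Lp2$. The series defines an entire function. For real $x$ and complex $\zeta$, it satisfies $|\chi_\varepsilon(x+\zeta z)|\leq c_1\varepsilon^{-d/2}\mathrm e^{c_1|\zeta|^2/\varepsilon}$.

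Let $x_0$ maximise $x\cdot z$ on the essential support of $D_0$. Choose $r>0$ such that $B(x_0,3r)$ meets no other lattice translate of $D_0$. Let $x\in x_0+z^\perp$ with $|x-x_0|<r$. As $\chi=0$ almost everywhere on $\{y\in B(x_0,3r):y\cdot z>x_0\cdot z\}$, the Gaussian tail gives $|\chi_\varepsilon(x+\zeta z)|\leq c_2\mathrm e^{-c_3/\varepsilon}$ for $\zeta\in[0,r]$, with $c_3>0$.

Apply the two constants theorem on the slit disc $\{|\zeta|<r\}\setminus[0,r)$. The harmonic measure of the slit tends to $1$ as $\zeta\to0$. So there is $\rho>0$, independent of $x$, such that $\chi_\varepsilon(x+\zeta z)\to0$ for $|\zeta|<\rho$. Hence $\chi=0$ almost everywhere near $x_0$, a contradiction.
\end{proof}

We can now recover the low-order correlations of the geometry.

\begin{theorem}\label{thm:corr}
Let $C=\grad$ with $d\geq3$, or $C=\He$ with $d\geq2$. Assume that $\Hom^C_D=\Hom^C_{D'}$ and that the directions of $S$ are dense. Then, after a dilation of $D'$, the following hold.
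\begin{enumerate}
\item $|\hg'|=|\hg|$ on $\R^d$.
\item $\Re\hg'(\gamma)=\Re\hg(\gamma)$ for all $\gamma=(0,u,v,0)$ with $u,v$ linearly independent.
\item If $D$ satisfies \textup{(gen)}, then $\Re\hg'(\gamma)=\Re\hg(\gamma)$ for all loops $\gamma=(0,w_1,w_2,w_3,0)$ in $L^*$ such that no three of $0,w_1,w_2,w_3$ are collinear.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $w_0\coloneqq0$. Call $(w_1,w_2,w_3)$ \emph{admissible} if $w_1,w_2$ are linearly independent, the four points $w_i$ are distinct and, in case $d\geq3$, no three of them are collinear. We claim that then
\begin{equation}\label{eq:loops}
 \sum_{i_0\dots i_n\in\mathcal W}(\Sigma-\Sigma')(w_{i_0},\dots,w_{i_n})=0\qquad\text{for }\mathcal W\in\{\mathcal W_1,\mathcal W_2,\mathcal W_3,\mathcal W_{4,r}\}.
\end{equation}
Choose $\xi$ such that Theorem~\ref{thm:trace} applies to these loops for both geometries. We also require that $\xi$ be parallel to no difference $w_i-w_j$ with $i\neq j$ and, if $d\geq3$, that it lie in none of the planes $\spn\{w_i-w_l,w_j-w_l\}$. Choose directions $\xi_\nu\to\xi$ of elements of $S$.

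For small $\varepsilon$, large $\nu$ and $0<|\lambda|\leq\varepsilon$, the four lines $[\xi_\nu+\lambda w_i]$ are distinct. They satisfy the hypothesis of Lemma~\ref{lem:four}. For $\He$, distinctness suffices, because a product of two linear forms can vanish on two given lines and not on a third. For $\grad$, the wedge product of three of the vectors is $\lambda^2(\xi_\nu+\lambda w_l)\wedge(w_i-w_l)\wedge(w_j-w_l)\neq0$. In particular, $M'([\xi_\nu])=M([\xi_\nu])>0$. Summing the identity of Lemma~\ref{lem:four} over $\lambda$ and applying Theorem~\ref{thm:trace} gives \eqref{eq:loops}.

To undo the summation over dilations, we use the following fact.
\begin{enumerate}[leftmargin=3em]
\item[$(*)$] Let $c$ be a summable function on $(0,\infty)$ that vanishes near $0$. If $\sum_\lambda c(\lambda)\lambda^{\mathrm it}=0$ for all small real $t$, then $c=0$.
\end{enumerate}
Indeed, $\sum_\lambda c(\lambda)\lambda^{-\zeta}$ is continuous for $\Re\zeta\geq0$ and holomorphic for $\Re\zeta>0$. It vanishes on a boundary interval, hence everywhere. So the Fourier transform of the measure $\sum_\lambda c(\lambda)\delta_{\log\lambda}$ is zero.

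(i) For $u\neq0$ put $Z_u(t)\coloneqq\sum_{\lambda>0}|\hg(\lambda u)|^2\lambda^{\mathrm it}$. Let $u,v$ be linearly independent and $\mu>0$. With $w_1=\mu u$, $w_2=v$ and any admissible $w_3$, the identity \eqref{eq:loops} for $\mathcal W_1$ says that $\sum_{\lambda>0}|\hg(\lambda\mu u)|^2|\hg(\lambda v)|^2$ is the same for $D$ and $D'$. Multiplying by $\mu^{\mathrm it}$ and summing over $\mu$ yields
\begin{equation}\label{eq:two}
 Z_u(t)Z_v(-t)=Z_u'(t)Z_v'(-t).
\end{equation}
Fix $u_1,u_2,u_3\in S$, linearly independent if $d\geq3$ and pairwise non-parallel if $d=2$. All triples $(\mu_1u_1,\mu_2u_2,u_3)$ with $\mu_1,\mu_2>0$ are admissible. In the same way, $\mathcal W_2$ yields
\begin{equation}\label{eq:three}
 Z_{u_1}(s)Z_{u_2}(t)Z_{u_3}(-s-t)=Z'_{u_1}(s)Z'_{u_2}(t)Z'_{u_3}(-s-t).
\end{equation}
Near $0$, the quotients $R_i\coloneqq Z'_{u_i}/Z_{u_i}$ are continuous. By \eqref{eq:two}, $R_i(t)R_j(-t)=1$ for $i\neq j$. Hence the $R_i$ equal one function $R$, and $|R|=1$ because $R(-t)=\overline{R(t)}$. By \eqref{eq:three}, $R(s)R(t)=R(s+t)$. So $R(t)=\tau^{\mathrm it}$ near $0$ for some $\tau>0$.

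Replacing $\chi'$ by $\chi'(\cdot/\tau)$ preserves the effective law and achieves $R=1$. Given $v\neq0$, apply \eqref{eq:two} with some $u_i$ not parallel to $v$. We obtain $Z_v=Z_v'$ near $0$, and $(*)$ gives $|\hg(v)|=|\hg'(v)|$.

(ii) Choose $i$ such that $u_i\notin\spn\{u,v\}$ if $d\geq3$, and $u_i\notin[u]\cup[v]$ if $d=2$. Then $(u,v,\mu u_i)$ is admissible for all $\mu>0$. Each word in $\mathcal W_3$ describes the triangle $\gamma$ or its reverse, together with a trip to $\mu u_i$ and back. With $c(\lambda)\coloneqq\Re\hg(\lambda\gamma)-\Re\hg'(\lambda\gamma)$, part (i) and \eqref{eq:loops} give
\[
 \sum_{\lambda>0}|\hg(\lambda\mu u_i)|^2c(\lambda)=0 .
\]
Multiplying by $\mu^{-\mathrm it}$ and summing over $\mu$, we find $Z_{u_i}(-t)\sum_\lambda c(\lambda)\lambda^{\mathrm it}=0$. By $(*)$, $c(1)=0$.

(iii) Consider a word in $\mathcal W_{4,r}$. If $2$ stands between two letters $1$, then $3$ stands between two letters $0$. The word is then a closed walk on the path $3,0,1,2$, and it traverses each edge equally often in both directions. By (i), it contributes nothing to \eqref{eq:loops}.

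Every other word traverses $\gamma$ or its reverse once, and the edge between $0$ and $w_1$ a further $r$ times in each direction. There is such a word, namely $(01)^r01230$. Defining $c$ as in (ii) for the present $\gamma$, we get
\[
 \sum_{\lambda>0}|\hg(\lambda w_1)|^{2r}c(\lambda)=0\qquad(r\geq0).
\]
So the finite measure $\sum_{\lambda>0}c(\lambda)\delta_{|\hg(\lambda w_1)|^2}$ on $[0,1]$ vanishes. Only those $\lambda$ with $\lambda w_1\in L^*$ contribute, and by (gen) their atoms are distinct. Hence $c(1)=0$.
\end{proof}

It remains to pass from correlations to the set itself. Since we only know real parts, we must show that a single point reflection accounts for all sign ambiguities.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Only (i)$\Rightarrow$(ii) needs a proof. By Lemmas~\ref{lem:expand}, \ref{lem:reduce} and~\ref{lem:dense}, we may assume that $\theta=\theta'$ and that the conclusions of Theorem~\ref{thm:corr} hold. In particular, $S'=S$, so $\chi'$ is $L$-periodic.

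\emph{Case \textup{(sm)}.} The conclusions of Theorem~\ref{thm:corr} survive a linear change of variables, so let $L=\Z^d$ and $Y=[0,1]^d$. Put $I\coloneqq[-\delta,\delta]^d$. The continuous function $h\mapsto\fint\chi\,\chi(\cdot+h)$ is determined by $\theta$ and $|\hg|$, and it vanishes outside $I+\Z^d$. Hence any two density points of $D'$ differ by an element of $I+\Z^d$.

Fix a density point $x_0$ of $D'$, and let $D_0'$ be the set of density points in $x_0+I$. Then $D'=D_0'+\Z^d$ up to a null set. Since $3\delta<1$, we have $D_0'-D_0'\subseteq2I\cap(I+\Z^d)=I$.

Let $\varphi$ and $\varphi'$ be the Fourier transforms of the indicator functions of $D_0$ and $D_0'$, and put $\mathcal B(u,v)\coloneqq\varphi(u)\varphi(v-u)\varphi(-v)$. The functions
\[
 |\varphi|^2-|\varphi'|^2\qquad\text{and}\qquad|u\wedge v|^2\,\Re(\mathcal B-\mathcal B')(u,v)
\]
are Fourier transforms of distributions supported in $I$ and $I\times I$. They vanish on $\Z^d$ and $\Z^{2d}$, respectively. So the periodisations of these distributions vanish, and since $\delta<1/2$, so do the distributions.

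Thus $|\varphi|=|\varphi'|$, $\Re\mathcal B=\Re\mathcal B'$ and $(\Im\mathcal B)^2=(\Im\mathcal B')^2$ everywhere. By real analyticity, $\mathcal B'=\mathcal B$ or $\mathcal B'=\overline{\mathcal B}$. Replacing $D'$ by $-D'$ if necessary, we have the former. Near $0$, the function $\psi\coloneqq\varphi'/\varphi$ is then continuous and unimodular with $\psi(u)\psi(v-u)=\psi(v)$. Hence $\psi(u)=\mathrm e^{2\pi\mathrm iu\cdot b}$ near $0$ for some $b$. By analyticity, $D_0'$ is a translate of $D_0$ up to a null set.

\emph{Case \textup{(gen)}.} A \emph{triangle} is a non-collinear triple $xyz$ in $L^*$. Let $\omega(xyz)$ be the number $\hg(y-x)\hg(z-y)\hg(x-z)$ divided by its modulus. By Theorem~\ref{thm:corr}(ii), $\omega'=\omega$ or $\omega'=\overline\omega$ on each triangle. Call a triangle \emph{chiral} if $\omega$ is not real on it, and give it the sign $\Im\omega'/\Im\omega\in\{\pm1\}$. This sign is invariant under translation and under permutation of the vertices. We claim that all chiral triangles have the same sign.

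Let $x,y,z,w\in L^*$, no three of them collinear. By Theorem~\ref{thm:corr}(iii), $\omega(xyz)\omega(xzw)$ has the same real part for $D$ and $D'$. Hence the product $\Im\omega(xyz)\Im\omega(xzw)$ is the same as well. So two chiral triangles with a common edge have the same sign, provided that no three of their vertices are collinear.

Now let $abc$ and $xyz$ be chiral. After translating one of them, no three of the six points are collinear. We have the cocycle identity
\[
 \omega(abc)=\omega(xab)\,\omega(xbc)\,\omega(xca).
\]
So one of the triangles on the right is chiral, say $xab$, and it has the sign of $abc$. If one of $xay$, $xaz$, $xby$, $xbz$ is chiral, it shares an edge with both $xab$ and $xyz$. Otherwise, the cocycle identity gives $\omega(aby)=\pm\omega(xab)$ and $\omega(ayz)=\pm\omega(xyz)$. Then $xab$, $aby$, $ayz$, $xyz$ is a chain of chiral triangles with common edges. This proves the claim.

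Replacing $D'$ by $-D'$ if necessary, we have $\omega'=\omega$ on all triangles. The unimodular function $\psi\coloneqq\hg'/\hg$ on $L^*\setminus\{0\}$ satisfies $\psi(-u)=\overline{\psi(u)}$, and $\psi(u+v)=\psi(u)\psi(v)$ for linearly independent $u,v$. For parallel $u,v$ with $u+v\neq0$, take $w\in L^*\setminus[u]$ and note that
\[
 \psi(u+v)\psi(w)=\psi(u+v+w)=\psi(u)\psi(v+w)=\psi(u)\psi(v)\psi(w).
\]
So $\psi$ is a character, $\psi(k)=\mathrm e^{2\pi\mathrm ik\cdot b}$, and $\chi'=\chi(\cdot+b)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lunch}]
Every subsequence of $(D_n)_n$ has a further subsequence that converges in $\Lp1$ to a geometry $D'$. Along it, the coefficients converge in the strong operator topology and are uniformly positive definite. By the formula $E=-\iota(\iota^*a\iota)^{-1}\iota^*az$, all effective laws converge pointwise to those of $D'$. By Theorem~\ref{thm:single}, $D'$ is homothetic to $D$. So the limit is $\Hom^{\widetilde C}_D$ for every such subsequence.
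\end{proof}

\section{Uniqueness for Coupled Fields}\label{sec:coupled}

For a general geometry, $S$ may lie in finitely many lines, so that Theorem~\ref{thm:trace} says nothing. On the other hand, all moments are now available, and we can build better probes.

Let $\mathcal H\subseteq\Lp2(\T)$ be the smallest closed subspace that contains $1$ and is invariant under $g$ and all $P_\ell$. These operators are self-adjoint, so they commute with the orthogonal projection $\Pi$ onto $\mathcal H$. For $k\in L^*$ put $p(k)\coloneqq\|\Pi e_k\|_2^2$. The next two lemmas show that $\mathcal H$ contains a fixed portion of plane waves of high frequency.

\begin{lemma}\label{lem:infinite}
If $D$ is not a simple laminate, then $P_\ell\mathcal H\neq\{0\}$ for infinitely many lines $\ell$.
\end{lemma}
\begin{proof}
Take non-parallel $u,v\in S$, and let $k$ generate $[u]\cap L^*$. The projection $\mathbb E\coloneqq P_0+P_{[u]}$ is the conditional expectation onto the functions of $e_k$. So $\rho\coloneqq\mathbb Eg$ is bounded and nonconstant, and $\mathbb E(g\rho^j)=\rho^{j+1}$. Hence $\rho^j$ and $g\rho^j$ belong to $\mathcal H$ for all $j\geq0$.

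The function $h\coloneqq\mathbb E(e_{-v}g)$ has mean $\hg(v)\neq0$. The Fourier coefficients of $h\rho^j=\mathbb E(e_{-v}g\rho^j)$ are those of $g\rho^j$ on the set $v+[u]$, which meets each line at most once. If the lemma failed, all $h\rho^j$ would lie in one finite-dimensional space of Laurent polynomials in $e_k$. Then $\rho=h\rho/h$ would be a rational function of $e_k$ whose powers are linearly dependent. Such a function is constant, a contradiction.
\end{proof}

\begin{lemma}\label{lem:probe}
If $D$ is not a simple laminate, then there are $k_\nu\in L^*$ with $\inf_\nu p(k_\nu)>0$ and
\begin{equation}\label{eq:far}
 |k_\nu\wedge y|\to\infty\qquad\text{for every }y\in\R^d\setminus\{0\}.
\end{equation}
\end{lemma}
\begin{proof}
We first find $k_\nu$ with $\inf_\nu p(k_\nu)>0$ such that $([k_\nu])_\nu$ escapes. By Lemma~\ref{lem:infinite}, there are distinct lines $\ell_\nu$ and unit vectors $f_\nu\in P_{\ell_\nu}\mathcal H$. Since $p(k)\geq|\hat f_\nu(k)|^2$, we are done unless $\max_k|\hat f_\nu(k)|\to0$.

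In that case fix $v\in S$. By Lemma~\ref{lem:basic}(ii), $\langle e_vf_\nu,gf_\nu\rangle\to\hg(v)$. Moreover, $gf_\nu\in\mathcal H$ has norm at most $1$. Once $v\notin\ell_\nu$, the points $k+v$ with $k\in\ell_\nu$ lie on distinct lines, so the vectors $\Pi e_{k+v}$ are orthogonal. Therefore
\[
 \liminf_\nu\sum_k|\hat f_\nu(k)|^2p(k+v)=\liminf_\nu\|\Pi(e_vf_\nu)\|_2^2\geq|\hg(v)|^2 .
\]
A fixed finite union of lines contains boundedly many of the points $k+v$, and their contribution tends to zero. So outside any finite union of lines there is a point with $p\geq|\hg(v)|^2/2$. This gives the desired sequence.

Next, let $v\in S$ and let $(k_\nu)_\nu$ be any sequence in $L^*$ such that $([k_\nu])_\nu$ and $([k_\nu+v])_\nu$ escape. By Lemma~\ref{lem:basic}(iii),
\begin{equation}\label{eq:slow}
 \hg(v)p(k_\nu+v)+o(1)=\langle\Pi e_{k_\nu+v},ge_{k_\nu}\rangle=\langle ge_{k_\nu+v},\Pi e_{k_\nu}\rangle=\hg(v)p(k_\nu)+o(1).
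\end{equation}

We use this to move the sequence found above. Passing to a subsequence, let $k_\nu/|k_\nu|\to z$, and let $Q$ project orthogonally onto $z^\perp$. Choose $v\in S$ with $Qv\neq0$. After passing to another subsequence and possibly replacing $v$ by $-v$, we have $Qk_\nu\cdot Qv\geq0$. Hence $|Q(k_\nu+jv)|\geq j|Qv|$ for all integers $j\geq0$.

For fixed $j\geq1$, the lines $[k_\nu+jv]$ tend to $[z]$ and differ from it, so they escape. By \eqref{eq:slow}, $p(k_\nu+jv)-p(k_\nu)\to0$ for each $j$. Choose $j_\nu\to\infty$ so slowly that this persists for $j=j_\nu$ and that $j_\nu/|k_\nu|\to0$. The points $k_\nu+j_\nu v$ still have limit direction $z$, and their distance from $[z]$ tends to infinity. They therefore satisfy \eqref{eq:far}.
\end{proof}

For a loop $\gamma=(w_0,\dots,w_n)$ and a sequence satisfying \eqref{eq:far}, we write
\[
 W_\nu(\gamma)\coloneqq P_{[k_\nu+w_n]}gP_{[k_\nu+w_{n-1}]}\cdots gP_{[k_\nu+w_0]} .
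\]
For large $\nu$, consecutive lines in this product are distinct. We show that the corresponding operators for $D'$ become diagonal.

\begin{lemma}\label{lem:diag}
Let $k_\nu\in\R^d$ satisfy \eqref{eq:far}, and let $\gamma$ have $v$ and $2v$ among its vertices for some $v\neq0$. Let $\Delta_\nu$ be the operator on $\ran P'_{[k_\nu]}$ that multiplies $e_{\lambda k_\nu}$ by $\hg'(\lambda\gamma)$ whenever $\lambda k_\nu\in L'^*\setminus\{0\}$. Then $\|W'_\nu(\gamma)-\Delta_\nu\|\to0$ on this space.
\end{lemma}
\begin{proof}
Replace the $j$-th factor $g'$ in both operators by a bounded function $h_j$. Both then depend multilinearly on the $h_j$. By Lemma~\ref{lem:basic}(i), both have norm at most $\prod_j\|h_j\|_2$ for large $\nu$. So it suffices to show that they agree for large $\nu$ when $h_j=e_{y_j-y_{j-1}}$ with $y_0=0$ and $y_j\in L'^*$. This amounts to the equivalence
\[
 \lambda k_\nu+y_j\in[k_\nu+w_j]\setminus\{0\}\text{ for all }j\quad\Longleftrightarrow\quad y_j=\lambda w_j\text{ for all }j
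\]
for large $\nu$ and all $\lambda\neq0$. The implication from right to left is clear. The left side gives
\begin{equation}\label{eq:wedge}
 k_\nu\wedge(\lambda w_j-y_j)+y_j\wedge w_j=0\qquad\text{for all }j.
\end{equation}
Let $w_i=v$ and $w_l=2v$. Subtracting twice the $i$-th equation from the $l$-th eliminates $\lambda$:
\[
 k_\nu\wedge(2y_i-y_l)+2(y_l-y_i)\wedge v=0 .
\]
For large $\nu$, \eqref{eq:far} forces $y_l=2y_i$. Then $y_i=\mu v$ for some $\mu$ that depends neither on $\nu$ nor on $\lambda$. The $i$-th equation gives $\lambda=\mu$. Finally, \eqref{eq:far} and \eqref{eq:wedge} give $y_j=\mu w_j$ for all $j$ once $\nu$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupled}]
For a simple laminate with $S\subseteq\ell$, only the moments $M(\ell,\dots,\ell)$ can be nonzero. In them, $P_\ell$ acts as $1-P_0$, so they depend only on $\theta$. By the expansion in the proof of Lemma~\ref{lem:expand}, the effective law depends only on $\ell$ and $\theta$. Hence (ii) implies (i).

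Assume (i). Then $\theta=\theta'$, and all moments agree by Lemma~\ref{lem:allmoments}. If $S\subseteq\ell$, then $M'(\tilde\ell)=M(\tilde\ell)=0$ for $\tilde\ell\neq\ell$, so $S'\subseteq\ell$. From now on, let $D$ not be a simple laminate.

Let $X$ be a finite product of the operators $g$ and $P_\ell$, and let $X'$ be the corresponding product for $D'$. Inserting $1=P_0+\sum_\ell P_\ell$ between adjacent factors $g$ expresses $\langle1,X1\rangle$ through moments. Thus $\langle1,X1\rangle=\langle1,X'1\rangle$ for all such $X$. Consequently, $X1\mapsto X'1$ extends to a linear isometry $U\colon\mathcal H\to\Lp2(\T')$ with $Ug=g'U$ and $UP_\ell=P'_\ell U$.

Take $k_\nu$ from Lemma~\ref{lem:probe}. For every loop $\gamma$ in $L^*$, repeated use of Lemma~\ref{lem:basic}(iii) gives $W_\nu(\gamma)e_{k_\nu}=\hg(\gamma)e_{k_\nu}+o(1)$. Applying $U\Pi$, we see that the unit vectors $f_\nu\coloneqq p(k_\nu)^{-1/2}U\Pi e_{k_\nu}\in\ran P'_{[k_\nu]}$ satisfy
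\[
 W'_\nu(\gamma)f_\nu=\hg(\gamma)f_\nu+o(1).
\]
Fix $v\in S$. If $\gamma$ passes through $v$ and $2v$, Lemma~\ref{lem:diag} turns this into
\begin{equation}\label{eq:eigen}
 \sum_{\lambda\neq0}|\hat f_\nu(\lambda k_\nu)|^2\,|\hg'(\lambda\gamma)-\hg(\gamma)|^2\to0 .
\end{equation}
For $\gamma_0\coloneqq(0,v,2v,v,0)$ we have $\hg(\gamma_0)=|\hg(v)|^4>0$ and $\hg'(\lambda\gamma_0)=|\hg'(\lambda v)|^4$. So the weights in \eqref{eq:eigen} concentrate on the finite set of those $\lambda$ with $|\hg'(\lambda v)|\geq|\hg(v)|/2$. Along a subsequence, the weight of one fixed $\lambda\neq0$ stays bounded away from zero.

For this $\lambda$, \eqref{eq:eigen} gives $\hg'(\lambda\gamma)=\hg(\gamma)$ for every loop in $L^*$ through $v$ and $2v$. Appending $\gamma_0$ to an arbitrary loop and dividing by $\hg(\gamma_0)$, we conclude that
\[
 \hg'(\lambda\gamma)=\hg(\gamma)\qquad\text{for every loop }\gamma\text{ in }L^*.
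\]

Put $\psi(w)\coloneqq\hg'(\lambda w)/\hg(w)$ for $w\in S$. The loops $(0,w,0)$ give $|\psi|=1$. As $\|g'\|_2^2=\theta(1-\theta)=\|g\|_2^2$, Parseval's identity shows that $S'=\lambda S$. Moreover, $\psi(v_1)\cdots\psi(v_n)=1$ whenever $v_1,\dots,v_n\in S$ add up to zero. Hence $\psi$ extends to a character of the subgroup of $L^*$ generated by $S=-S$. So $\psi(w)=\mathrm e^{2\pi\mathrm iw\cdot b}$ for some $b\in\R^d$, which means that $\chi'(x)=\chi(\lambda x+b)$ almost everywhere.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Once the phases are allowed to be anisotropic, periodic homogenisation forgets very little. With coupled fields, it retains every geometry other than a simple laminate up to homothety. For small inclusions and for generic geometries, a single classical equation already suffices. For these geometries in three dimensions, the conductivity law fixes the laws of elasticity, of fourth-order problems and of every other homogeneous operator.

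Several questions remain. We do not know whether (sm) and (gen) can be dropped from Theorem~\ref{thm:single} for geometries other than simple laminates. Planar conductivity is not covered, since a nonzero quadratic form in two variables vanishes on at most two lines, whereas Lemma~\ref{lem:four} needs four. The competitor $D'$ is periodic throughout, and it would be interesting to admit arbitrary H-convergent sequences of mixtures. Finally, our proofs use analytic continuation and arbitrarily high frequencies, so they give no quantitative stability estimate.

\end{document}
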